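\documentclass[10pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem*{problem}{Problem Statement}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Yset}{\mathcal{Y}}
\newcommand{\Rset}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\ri}{\mathrm{ri}\,}
\newcommand{\ynom}{y_{\mathrm{nom}}}

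\begin{document}
\title{Stability-Preserving Safety Filters via Control Barrier Functions: Exact Conditions and the High-Gain Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Safety filters based on \emph{Control Barrier Functions} (CBFs) enforce constraints by correcting a nominal controller, but they can destroy the stability that this controller provides. In this work, we determine when that can be avoided, for right-invertible linear plants of any relative degree whose output must stay in a closed convex set. Specifically, we prove that arbitrarily permissive Lipschitz safety filters with global exponential stability and a uniform output bound exist \emph{if and only if} the plant's zeros pass a test against the recession cone of the set. The filter is explicit, and it admits complex non-minimum-phase zeros when the constraint is one-sided. As its gain grows, its deviation from the nominal output comes within a constant factor of the least possible, and attains the least possible for minimum-phase plants. We also determine the high-gain limit of the standard CBF filter. It is known to be a \emph{Projected Dynamical System} (PDS) for relative degree one. We show that inelastic impacts arise for relative degree two, and that trajectories blow up from relative degree three on. In that last case, for controllable single-input linear plants and almost every stabilizing feedback, the standard filter is globally stable at high gain exactly when the nominal impulse response is nonnegative.
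\end{abstract}

\section{Introduction}
\emph{Projected Dynamical Systems} (PDSs) enforce a constraint at the last possible moment. They follow a nominal vector field until the state touches the boundary, and only then correct it. \emph{Control Barrier Functions} (CBFs) \cite{ames} act earlier and continuously, through a quadratic program with a gain $\alpha$. The larger $\alpha$ is, the later this \emph{safety filter} intervenes. For a constraint on directly actuated variables, Delimpaltadakis, Cort\'es and Heemels \cite{source} proved that CBF-based dynamics converge to a PDS as $\alpha\to\infty$. They also suggested that this link could help in understanding stability.

Stability is a weak point of safety filters. Even with a linear plant, a stabilizing linear feedback and one affine constraint, the filter can create equilibria, periodic orbits and unbounded trajectories \cite{mestres1,kiss,lawan,choi}. Characterizing these effects, and finding designs that exclude them, are described as open problems in \cite{mestres1,mestres2}. The design question is whether a given stabilizing controller can be made safe by a continuous filter that intervenes as late as desired and keeps the loop globally stable.

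In this work, we answer that question for right-invertible linear plants with convex output constraints and unconstrained inputs. We also show that raising the gain of the standard filter, as in \cite{source}, is itself a cause of instability once the relative degree exceeds two.

\subsection*{Contributions}
Our main result, Thm.~\ref{thm:main}, is a necessary and sufficient condition for the existence of stability-preserving safety filters. It involves only the zeros of the plant and the recession cone of the constraint set. When it fails, not even open-loop control meets the specification. When it holds, a CBF filter followed by a linear compensator does, for every stabilizing linear feedback. Thm.~\ref{thm:filter} shows that this filter is minimally invasive along whole trajectories, up to a constant factor, and that its output converges at rate $1/\alpha$, uniformly on $[0,\infty)$. Cor.~\ref{cor:nonlinear} covers nonlinear nominal controllers.

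We then study the standard filter. Prop.~\ref{prop:limit} describes its high-gain limit for relative degrees $r\geq2$. For $r\geq3$, Thm.~\ref{thm:divergence} and Cor.~\ref{cor:generic} give a generically exact criterion for its global stability at high gain. The instability result applies to every mechanism that only pushes away from the boundary and acts only near it.

\subsection*{Related work}
For linear plants, \cite{mestres1,mousavi} relate the standard filter's behavior to invariant zeros and give sufficient conditions for global stability. The work \cite{lawan} characterizes when a common quadratic Lyapunov function exists at full relative degree, and analyzes a diverging example of Marchese et al. The planar case is settled in \cite{kiss}, and \cite{choi} introduces minimum-phase conditions for CBFs. In \cite{mestres2}, safe stabilizing \emph{linear} feedbacks are characterized. These replace the nominal controller and require stabilizable internal dynamics. It is observed there that nonlinear safe stabilizers may exist more generally, but that the open-loop criterion of \cite{thuan} does not construct them. Reference governors \cite{garone} are a different add-on scheme, which modifies a set-point using predictions or admissible sets.

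Our condition has the form of Brammer's test \cite{brammer}, whose versions for conic constraints \cite{heemels,thuan} concern open-loop control. For bounded constraint sets, right-half-plane zeros are a known obstruction to constrained stabilization \cite{saberi}. The new point is that, for any closed convex set, such a test suffices for a Lipschitz filter around a prescribed controller.

Our construction draws on three earlier ideas. Compensators driven by constraint violations appear in override control \cite{turner}. Recovering the nominal response by means of a plant model comes from anti-windup design \cite{teel}. Scalar plants without nonnegative real zeros can be compensated to have a nonnegative impulse response \cite{darbha}, and we prove a cone-valued version of this fact. Finally, the impact limit in Prop.~\ref{prop:limit} parallels results on overdamped penalization \cite{paoli}, and the blow-up there is an instance of peaking \cite{sussmann}.

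\section{Preliminaries}
\subsection{Notation}
The Euclidean norm and its induced matrix norm are written $\|\cdot\|$. The $L^q$ norm on $[0,\infty)$ is $\|\cdot\|_q$, and $*$ is convolution on $[0,\infty)$. We write $\Int$ for interior, $\mathrm{ri}$ for relative interior, and $\lie_f$ for the Lie derivative along $f$. A polynomial is \emph{Hurwitz} if it has no root in $\{\mathrm{Re}\,s\geq0\}$. A real rational matrix is \emph{stable} if it has no finite pole there. Stable matrices may be improper.

\subsection{Convex Analysis}
Let $\Yset\subseteq\real^p$ be nonempty, closed and convex. The projection $\proj_\Yset$ and the map $z\mapsto\proj_\Yset(z)-z$ are $1$-Lipschitz.
\begin{definition}[Recession cone {\cite[Sec.~8]{rockafellar}}]
The \emph{recession cone} of $\Yset$ is $\Rset:=\{\nu\mid\Yset+t\nu\subseteq\Yset\ \forall t\geq0\}$.
\end{definition}
This is a closed convex cone, with $\ri\Rset\neq\emptyset$ and $\ri\Rset+\Rset\subseteq\ri\Rset$. If $y_i\in\Yset$, every cluster point of $y_i/i$ lies in $\Rset$ \cite[Thm.~8.2]{rockafellar}. Since $\Yset+\Rset\subseteq\Yset$,
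\begin{equation}\label{eq:recession}
\dist(z+\nu,\Yset)\leq\dist(z,\Yset)\qquad\forall z\in\real^p,\ \nu\in\Rset.
\end{equation}
We denote the linear span of $\Rset$ by $L$, and the closed unit ball of $L$ by $\ball_L$.

\section{Background on Safety Filters and Problem Statement}
\subsection{The standard filter}
Consider a smooth control-affine plant, a smooth nominal controller and a constraint $h(x)\geq0$ of relative degree $r$. Given gains $\alpha_1,\dots,\alpha_r>0$, put $\phi(s):=\prod_i(s+\alpha_i)$ and $\alpha:=\min_i\alpha_i$. The high-order CBF filter \cite{nguyen,xiao} applies the smallest input correction that achieves $\phi(\frac{d}{dt})h\geq0$. The resulting closed loop is
\begin{equation}\label{eq:standard}
\dot x=f(x)+b(x)\lambda,\qquad\lambda=\max\{0,-\phi(\lie_f)h(x)\}.
\end{equation}
Here $f$ is the nominal closed loop, and the direction $b$ satisfies $\lie_b\lie_f^jh=0$ for $j\leq r-2$ and $\lie_b\lie_f^{r-1}h=1$. A solution is safe if $\prod_{i\leq j}(\lie_f+\alpha_i)h\geq0$ holds initially for $0\leq j<r$. This is the case for any initial state with $h>0$, once $\alpha$ is large. On compact sets, $\phi(\lie_f)h/\phi(0)=h+O(1/\alpha)$, so safe solutions are corrected only where $h=O(1/\alpha)$. The PDS limit of \cite{source} concerns $r=1$.

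\subsection{Stability-preserving filters}
Consider a plant $\dot x=A_px+Bu$ with input $u=Kx+v$. Here $Kx$ is the nominal feedback and $v\in\real^m$ is the correction. With $A:=A_p+BK$,
\begin{equation}\label{eq:plant}
\dot x=Ax+Bv,\qquad y=Cx\in\real^p,\qquad\Sset:=\{x\in\real^n\mid Cx\in\Yset\}.
\end{equation}
Let $G(s):=C(sI-A)^{-1}B$, and let $\ynom(t):=Ce^{At}x_0$ be the nominal output from $x(0)=x_0$.
\begin{assumption}\label{assum}
$A$ is Hurwitz. The set $\Yset$ is closed and convex, with $0\in\Int\Yset$. The plant is right-invertible, i.e., $G(s)$ has rank $p$ for all but finitely many $s$.
\end{assumption}
The set $\Yset$ may be given by any number of inequalities. No constraint qualification or vector relative degree is required.

\begin{problem}
Find a family, indexed by $\alpha\geq1$, of finite-dimensional, globally Lipschitz dynamic state feedbacks generating $v$, such that:
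\begin{enumerate}
\item[(P1)] for each $\alpha$, the origin of the closed loop (plant and filter) is globally exponentially stable;
\end{enumerate}
and such that, when the filter starts from the zero state:
\begin{enumerate}
\item[(P2)] trajectories from any given compact subset of $\Int\Sset$ stay in $\Sset$, for all large $\alpha$;
\item[(P3)] $\|y(t)\|\leq Me^{-\gamma t}\|x_0\|$, with $M,\gamma>0$ independent of $\alpha$ and $x_0$;
\item[(P4)] if the nominal trajectory from $x_0$ stays in $\Int\Sset$, then $v\equiv0$ for all large $\alpha$.
\end{enumerate}
\end{problem}

\section{Safety filters that preserve stability}\label{sec:main}
We first state the existence theorem, and then present the filter. All proofs are collected in Section~\ref{sec:proofs}.

\subsection{A necessary and sufficient condition}
\begin{definition}[Zero condition]
The pair $(G,\Yset)$ satisfies the \emph{zero condition} if both of the following hold:
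\begin{enumerate}
\item[(Z1)] If $\mathrm{Re}\,s\geq0$, $\omega\in\mathbb{C}^p$, $\omega^\top G(s)=0$ and $\omega^\top\nu=0$ for all $\nu\in\Rset$, then $\omega=0$.
\item[(Z2)] If $s\in[0,\infty)$, $\omega\in\real^p$, $\omega^\top G(s)=0$ and $\omega^\top\nu\geq0$ for all $\nu\in\Rset$, then $\omega=0$.
\end{enumerate}
\end{definition}
For bounded $\Yset$, this says that $G$ is \emph{minimum phase}, i.e., has rank $p$ on $\{\mathrm{Re}\,s\geq0\}$. For $\Yset=[-d,\infty)$, it says only that $G$ does not vanish on $[0,\infty)$. The condition does not depend on the stabilizing gain $K$, because the range of $G(s)$ for $\mathrm{Re}\,s\geq0$ does not.

\begin{definition}[Recession compensator]\label{def:comp}
A \emph{recession compensator} is a pair of stable rational matrices $F_0,F_1$, of sizes $m\times p$ and $m\times1$, such that $GF_0-I$ and $GF_1$ are strictly proper and their impulse responses $k_0,k_1$ satisfy
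\begin{equation}\label{eq:kernel}
k_0(t)\mu+k_1(t)\|\mu\|\in\Rset\qquad\forall t\geq0,\ \mu\in\real^p.
\end{equation}
\end{definition}
Thus, a correction $\mu$ acts on the output at once, and all its later effects point in directions that cannot cause a violation.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{assum}, the following are equivalent:
\begin{enumerate}
\item There is a family of filters satisfying (P1)--(P4).
\item There are $M,\gamma>0$ such that every $x_0\in\Int\Sset$ admits a locally integrable input $v$ with $x(t)\to0$, and with $y(t)\in\Yset$ and $\|y(t)\|\leq Me^{-\gamma t}\|x_0\|$ for all $t\geq0$.
\item The zero condition holds.
\item A recession compensator exists.
\end{enumerate}
If $G$ is minimum phase, the compensator can be chosen with $k_0=0$ and $k_1=0$.
\end{theorem}

\begin{remark}\label{rem:strong}
Suppose that $\Yset$ is polyhedral or bounded, and that the zero condition fails at some $s$ with $\mathrm{Re}\,s>0$. The proof then shows more: from some $x_0\in\Int\Sset$, no input produces a safe and bounded trajectory. \hfill$\blacksquare$
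\end{remark}

\subsection{The compensated filter}
Fix a recession compensator and an integer $\rho\geq1$ such that $s^{-\rho}[F_0\ F_1]$ is proper. Generate $v$ by
\begin{equation}\label{eq:comp}
v=\Big(\frac{\alpha}{s+\alpha}\Big)^{\rho}[F_0(s)\ \ F_1(s)]\,\bar\mu,\qquad\bar\mu:=\begin{bmatrix}\mu\\ \|\mu\|\end{bmatrix}.
\end{equation}
Let $(A_w,B_w,C_w,D_w)$ be a minimal realization of \eqref{eq:comp}, with state $w$. Then $\chi:=(x,w)$ obeys
\begin{equation}\label{eq:extended}
\dot\chi=\cA\chi+\cB\bar\mu,\qquad\cA:=\begin{bmatrix}A&BC_w\\0&A_w\end{bmatrix},\quad\cB:=\begin{bmatrix}BD_w\\B_w\end{bmatrix},
\end{equation}
and $\cA$ is Hurwitz. Put $\cC_j:=[C\ \ 0](I+\cA/\alpha)^j$. The filter is
\begin{equation}\label{eq:filter}
\mu=\proj_\Yset(z)-z,\qquad z:=\cC_\rho\chi.
\end{equation}
We will see that $(1+\frac1\alpha\frac{d}{dt})^\rho y=z+\mu$. Hence \eqref{eq:filter} minimizes $\|\mu\|^2$ subject to $(1+\frac1\alpha\frac{d}{dt})^\rho y\in\Yset$. For polyhedral $\Yset$, this is a high-order CBF quadratic program for \eqref{eq:extended}. It is always feasible, and its solution is globally Lipschitz.

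Define $\cK\mu:=k_0*\mu+k_1*\|\mu\|$ and $\Gamma:=1+\|k_0\|_1+\|k_1\|_1$.

\begin{theorem}\label{thm:filter}
Under Assumption~\ref{assum}, the filter \eqref{eq:comp}--\eqref{eq:filter} satisfies (P1)--(P4). Moreover:
\begin{enumerate}
\item The set $\{\chi\mid\cC_j\chi\in\Yset,\ 0\leq j<\rho\}$ is forward invariant.
\item Every solution satisfies
\begin{equation}\label{eq:key}
\|\mu(t)\|\leq\dist(z^0(t),\Yset),\qquad z^0(t):=\cC_\rho e^{\cA t}\chi(0).
\end{equation}
In particular, $\mu$ vanishes after a finite time.
\item There is $M'$ such that, for $w(0)=0$ and all $x_0$, $\alpha\geq1$ and $q\in[1,\infty]$,
\begin{equation}\label{eq:competitive}
\|y-\ynom\|_q\leq\Gamma\,\|\dist(\ynom,\Yset)\|_q+M'\|x_0\|/\alpha.
\end{equation}
\item For $w(0)=0$ and fixed $x_0\in\Sset$, we have $\|y-y_\infty\|_\infty=O(1/\alpha)$. The limit is determined by
\begin{equation}\label{eq:volterra}
y_\infty=\proj_\Yset(z_\infty),\qquad z_\infty=\ynom+\cK(y_\infty-z_\infty).
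\end{equation}
\end{enumerate}
\end{theorem}

Inequality \eqref{eq:key} is the reason for stability. Its right-hand side depends only on the unfiltered response, so past corrections never create a need for new ones.

To interpret \eqref{eq:competitive}, note that any safe output $\tilde y$ satisfies $\|\tilde y(t)-\ynom(t)\|\geq\dist(\ynom(t),\Yset)$. Thus, as $\alpha\to\infty$, the filter comes within the factor $\Gamma$ of the best safe controller, causal or not. For minimum-phase plants we may take $\Gamma=1$, and then $y_\infty(t)=\proj_\Yset(\ynom(t))$.

\begin{corollary}\label{cor:nonlinear}
Let Assumption~\ref{assum} and the zero condition hold. Let $k$ be a smooth feedback that makes the origin globally asymptotically stable for $f(x):=A_px+Bk(x)$. Run \eqref{eq:extended} inside the filter, with state $\chi=(x_e,w)$, and set
\[
\hat x:=x-x_e,\quad u=k(\hat x)+Kx_e+v,\quad z=(1+\lie_f/\alpha)^\rho(C\hat x)+\cC_\rho\chi,\quad\mu=\proj_\Yset(z)-z.
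\]
Then the closed loop is locally Lipschitz, its origin is globally asymptotically stable for every $\alpha$, and (P2) and (P4) hold. In the situation of (P4), $u=k(x)$.
\end{corollary}

\section{The high-gain limit of the standard filter}\label{sec:standard}
We now show what happens without the compensator. The ratios of the gains $\alpha_i$ are arbitrary in this section. We call $x_0$ \emph{transversal} if $h(x_0)>0$ and its nominal trajectory first reaches $\{h=0\}$ at a finite time $\tau$, with $\lie_fh<0$ there.

\subsection{Impacts and blow-up}
\begin{proposition}\label{prop:limit}
Consider solutions of \eqref{eq:standard} from $x_0$, with $h(x_0)>0$, along a sequence of gains with $\alpha\to\infty$.
\begin{enumerate}
\item Let $r=2$, in normal-form coordinates: $h=x_1$, $\lie_fh=x_2$ and $b=(0,1,0,\dots,0)^\top$. Suppose that the solutions stay in a compact set on $[0,T]$. Then a subsequence converges pointwise to a solution of the inelastic impact system
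\[
x(t)=x_0+\int_0^tf(x(s))\,ds+b\Lambda(t),\qquad x_1\geq0.
\]
Here $\Lambda$ is nondecreasing and locally constant where $x_1>0$, and $x_2(t^+)=0$ whenever $x_1(t)=0$ and $t<T$.
\item Let $r\geq3$, let $x_0$ be transversal, and let $T>\tau$. Then, for large $\alpha$, the solutions leave any given compact set by time $T$.
\end{enumerate}
\end{proposition}

\subsection{Divergence and the impulse response}
For linear systems, the peak in item 2 can recur and grow. Let $r\geq3$ and consider
\begin{equation}\label{eq:linear}
\dot x=Ax+b\lambda,\qquad h(x)=c^\top x+d,\qquad g(t):=c^\top e^{At}b,
\end{equation}
with $A$ Hurwitz and $d>0$. By our normalization, $g(t)\sim t^{r-1}/(r-1)!$ as $t\to0$.

\begin{definition}[$\epsilon$-pushing solution]
A solution of \eqref{eq:linear} on $[0,\infty)$ is \emph{$\epsilon$-pushing} if $h(x(t))\geq0$ for all $t$, and $\lambda\geq0$ is locally integrable and vanishes almost everywhere on $\{t\mid h(x(t))>\epsilon\|x(t)\|\}$.
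\end{definition}
The input $\lambda$ may come from any mechanism, static, dynamic or noncausal. Safe solutions of \eqref{eq:standard} are $\epsilon$-pushing with $\epsilon=\|c\|((1+\|A\|/\alpha)^r-1)$, since $\lambda>0$ implies $h(x)<c^\top(I-\phi(A)/\phi(0))x$.

\begin{theorem}\label{thm:divergence}
Consider \eqref{eq:linear} with $r\geq3$.
\begin{enumerate}
\item Suppose that $g$ has a zero in $(0,\infty)$ and that the first one is simple. Let $x_0$ be transversal and $\gamma>0$. Then, for all small $\epsilon$, every $\epsilon$-pushing solution from $x_0$ satisfies $\limsup_{t\to\infty}e^{-\gamma t}\|x(t)\|=\infty$. In particular, this holds for the standard filter, for all large $\alpha$.
\item Suppose that $g>0$ on $(0,\infty)$ and $\liminf_{t\to\infty}g(t)/\|e^{At}b\|>0$. Then the origin is globally exponentially stable under the standard filter, for all large $\alpha$.
\end{enumerate}
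\end{theorem}

\begin{corollary}\label{cor:generic}
Consider a controllable single-input linear plant and a constraint $c^\top x+d\geq0$, $d>0$, of relative degree $r\geq3$. For almost every stabilizing gain $K$, the standard filter gives global exponential stability for all large $\alpha$ if and only if $g\geq0$ on $[0,\infty)$. Otherwise, for almost every $x_0$ with $h(x_0)>0$ whose nominal trajectory violates the constraint, the filtered trajectory is unbounded for all large $\alpha$.
\end{corollary}

\begin{remark}
The proof of Prop.~\ref{prop:limit}, item 2, shows that some state must peak under any filter that intervenes arbitrarily late. This includes \eqref{eq:filter}, and it is why (P3) concerns the output. The correction \eqref{eq:comp} can change sign and withdraw the momentum that it has injected. The standard filter cannot do so. \hfill$\blacksquare$
\end{remark}

\section{Examples}
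\subsection{A triple integrator}
Let $\dddot y=u$ and $\Yset=[-d,\infty)$. The feedback minimizing $\int(y^2+u^2)\,dt$ gives $G=1/a$, with $a(s)=(s+1)(s^2+s+1)$. With $\omega_0=\sqrt3/2$,
\[
g(t)=e^{-t}-e^{-t/2}\Big(\cos\omega_0t-\tfrac{1}{\sqrt3}\sin\omega_0t\Big),\qquad\dot g+g=\tfrac{2}{\sqrt3}e^{-t/2}\sin\omega_0t.
\]
At a multiple zero $t>0$, we would have $\sin\omega_0t=0$, and so $g(t)=e^{-t}\mp e^{-t/2}\neq0$. Thus all positive zeros are simple. Also, $g(2\pi/\omega_0)<0$. By Thm.~\ref{thm:divergence}, the standard filter diverges at high gain from every transversal state, although the plant has no zeros.

In contrast, take $F_0=a$, $F_1=0$ and $\rho=3$, that is,
\[
v=\frac{\alpha^3(s+1)(s^2+s+1)}{(s+\alpha)^3}\,\mu,\qquad\mu=\max\{0,-z-d\}.
\]
This loop is globally exponentially stable for every $\alpha$. From any $x_0\in\Sset$, its output tends uniformly to $\max\{\ynom,-d\}$.

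\subsection{A non-minimum-phase plant}
Let $G(s)=(s^2-2s+5)/a(s)$, where $a$ is any Hurwitz polynomial of degree $n\geq3$. The zeros are $1\pm2i$. For $\Yset=[-d,d]$, some interior states admit no safe bounded trajectory, by Remark~\ref{rem:strong}. For $\Yset=[-d,\infty)$, the zero condition holds. Here $\mu\geq0$ always, so \eqref{eq:kernel} is needed only for $\mu\geq0$. Take $F_1=0$, $\rho=n-2$ and
\[
F_0=\frac{a(s)(s^2+6s+13)}{(s+1)^4},\qquad GF_0=1+\frac{64}{(s+1)^4},\qquad k_0(t)=\tfrac{32}{3}t^3e^{-t}\geq0.
\]
The loop is globally exponentially stable, even though its linear mode with the filter active has the unstable eigenvalues $1\pm2i$.

\section{Conclusion}
We have characterized the right-invertible linear plants and convex output constraints that admit stability-preserving safety filters, and we have constructed such filters. We have also shown that the PDS limit of the standard filter gives way to impacts at relative degree two, and to blow-up beyond. Our design assumes an exact model and unconstrained inputs. Plants that are not right-invertible, nonlinear plants, and the best value of $\Gamma$ for non-minimum-phase plants are not addressed here.

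\section{Technical results and proofs}\label{sec:proofs}
\subsection{Proofs of Thm.~\ref{thm:filter} and Cor.~\ref{cor:nonlinear}}
\begin{proof}[Proof of Thm.~\ref{thm:filter}]
The transfer matrix of \eqref{eq:extended} from $\bar\mu$ to $y$ is $(\frac{\alpha}{s+\alpha})^\rho[GF_0\ \ GF_1]$, and $[GF_0\ \ GF_1]\to[I\ \ 0]$ as $s\to\infty$. Hence $\cC_0\cA^j\cB=0$ for $j\leq\rho-2$, and $\cC_0\cA^{\rho-1}\cB=\alpha^\rho[I\ \ 0]$. Put $y_j:=\cC_j\chi$ for $j<\rho$, and $y_\rho:=z+\mu$. For any input $\bar\mu$,
\begin{equation}\label{eq:chain}
\dot y_j=\alpha(y_{j+1}-y_j),\qquad0\leq j<\rho.
\end{equation}
Thus $(1+\frac1\alpha\frac d{dt})^\rho y=z+\mu$, and the transfer matrix from $\bar\mu$ to $z$ is $[GF_0-I\ \ GF_1]$. That is,
\begin{equation}\label{eq:z}
z=z^0+\cK\mu.
\end{equation}

\textbf{Statement 1 and (P2).} By \eqref{eq:filter}, $y_\rho(t)\in\Yset$. By \eqref{eq:chain},
\[
y_j(t)=e^{-\alpha t}y_j(0)+\int_0^t\alpha e^{-\alpha(t-s)}y_{j+1}(s)\,ds,
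\]
which is a convex combination. Downward induction on $j$ proves invariance. If $w(0)=0$, then $y_j(0)=C(I+A/\alpha)^jx_0$. This tends to $Cx_0$ uniformly on compact sets. Since $C$ is onto, $\Int\Sset=C^{-1}(\Int\Yset)$, and (P2) follows.

\textbf{Statement 2 and (P1).} By \eqref{eq:kernel}, $(\cK\mu)(t)$ is an integral of elements of the closed convex cone $\Rset$, so it lies in $\Rset$. Then \eqref{eq:recession} and \eqref{eq:z} give
\[
\|\mu(t)\|=\dist(z(t),\Yset)\leq\dist(z^0(t),\Yset)\leq\|z^0(t)\|.
\]
As $z^0(t)\to0\in\Int\Yset$, eventually $\mu=0$. The input of the Hurwitz system \eqref{eq:extended} is bounded by $\|\chi(0)\|$ times a decaying exponential. Variation of constants gives (P1).

\textbf{Statement 3, (P3) and (P4).} Let $w(0)=0$. Then $z^0(t)=C(I+A/\alpha)^\rho e^{At}x_0$. Choose $\gamma\in(0,\frac12]$ such that $e^{At}$, $k_0$ and $k_1$ are $O(e^{-2\gamma t})$. There is $M_0$ such that, for all $\alpha\geq1$,
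\begin{equation}\label{eq:z0}
\|z^0(t)\|\leq M_0e^{-\gamma t}\|x_0\|,\qquad\|z^0(t)-\ynom(t)\|\leq M_0e^{-\gamma t}\|x_0\|/\alpha.
\end{equation}
Let $\beta_\alpha$ be the impulse response of $(\frac\alpha{s+\alpha})^\rho$. It is a probability density with mean $\rho/\alpha$, and $\int e^{\gamma t}\beta_\alpha(t)\,dt\leq2^\rho$. We have
\begin{equation}\label{eq:y}
y-\ynom=\beta_\alpha*(\mu+\cK\mu).
\end{equation}
Young's inequality gives $\|y-\ynom\|_q\leq\Gamma\|\mu\|_q$. With \eqref{eq:key} and \eqref{eq:z0}, this proves \eqref{eq:competitive}. The same estimate in the supremum norm weighted by $e^{\gamma t}$ proves (P3).

If $\ynom$ stays in $\Int\Yset$, the closure of its range is a compact subset of $\Int\Yset$. Then $z^0$ stays in $\Yset$ for large $\alpha$, so $\mu\equiv0$. This is (P4).

\textbf{Statement 4.} The Volterra equation \eqref{eq:volterra} has bounded kernels and a Lipschitz nonlinearity, so it has a unique continuous solution. Put $\mu_\infty:=y_\infty-z_\infty$. As above, $\|\mu_\infty\|\leq\dist(\ynom,\Yset)$. By \eqref{eq:z0}, both $\mu$ and $\mu_\infty$ vanish after a time $T$ independent of $\alpha$. On $[0,T]$, Gronwall's inequality applied to \eqref{eq:z} and \eqref{eq:volterra} gives $\|\mu-\mu_\infty\|_\infty=O(1/\alpha)$.

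Let $E:=\mu_\infty+\cK\mu_\infty=y_\infty-\ynom$. The kernels have integrable derivatives and $\mu_\infty$ is bounded. So $z_\infty$, and hence $E$, is Lipschitz on $[0,\infty)$. Also $E(0)=0$, as $x_0\in\Sset$. Therefore $\|\beta_\alpha*E-E\|_\infty=O(1/\alpha)$, and \eqref{eq:y} gives the claim.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:nonlinear}]
Since $\dot x_e=Ax_e+Bv$, we have $\dot{\hat x}=f(\hat x)$. Put $y_j:=(1+\lie_f/\alpha)^j(C\hat x)+\cC_j\chi$ for $j<\rho$, so that $y_0=y$. Then \eqref{eq:chain} and \eqref{eq:z} hold with
\[
z^0(t):=(1+\lie_f/\alpha)^\rho(C\hat x)(t)+\cC_\rho e^{\cA t}\chi(0).
\]
The bound on $\mu$ in \eqref{eq:key}, (P2) and (P4) follow as before. As $z^0(t)\to0$, the signal $\mu$ is bounded and eventually zero. Hence $\chi\to0$ and $x\to0$. For small initial states, $z^0$ stays in $\Yset$. Then $\mu\equiv0$, which gives Lyapunov stability.
\end{proof}

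\subsection{Proof of Thm.~\ref{thm:main}}
Write $G=N/a$, with $a(s):=\det(sI-A)$ and $N$ a polynomial matrix. Put
\[
\delta:=\det(NN^\top),\qquad Q:=N^\top\mathrm{adj}(NN^\top),\qquad\text{so that}\quad NQ=\delta I.
\]
The polynomial $\delta$ is nonnegative on $\real$, and nonzero by right-invertibility. Let $P$ be the orthogonal projector onto $L$, and let $\Pi:=I-P$. The next two lemmas assume the zero condition.

\begin{lemma}\label{lem:bezout}
There are a monic Hurwitz polynomial $\pi$ and real polynomial matrices $X,W$ such that $NX+PW=\pi I$.
\end{lemma}
\begin{proof}
By (Z1), $[N(s)\ \ P]$ has rank $p$ when $\mathrm{Re}\,s\geq0$. So the monic greatest common divisor $\pi$ of its $p\times p$ minors is Hurwitz. By the adjugate formula, each minor times $I$ equals $[N\ \ P]$ times a polynomial matrix. By B\'ezout's identity, the same holds for $\pi I$.
\end{proof}

\begin{lemma}\label{lem:positive}
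There are $\kappa,c_0>0$, an integer $D\geq\deg\delta$ and a polynomial vector $q$ such that $N(s)q(s)=\sum_{i=0}^D\psi_i(s+\kappa)^i$, with $\psi_i\in L$ and
\begin{equation}\label{eq:margin}
\sum_{i=0}^D\psi_i\sigma^i+2c_0(1+\sigma)^D\ball_L\subseteq\Rset\qquad\forall\sigma\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\bar\nu\in\ri\Rset$, and let $Z$ be the finite set of roots of $\delta$ in $[0,\infty)$. Let $s\in Z$. By (Z2), the convex cone $N(s)\real^m+\Rset$ lies in no closed half-space, so it equals $\real^p$. Thus $-\bar\nu=-N(s)u_s+\nu$ for some $u_s\in\real^m$ and $\nu\in\Rset$. Hence $N(s)u_s\in\ri\Rset$.

Choose a polynomial vector $q_1$ with $q_1(s)=u_s$ on $Z$, and put $q_0:=\pi q_1-X\Pi Nq_1$. Lemma~\ref{lem:bezout} gives $\Pi NX=\pi\Pi$. So $\Pi Nq_0=0$, which means that $Nq_0$ has coefficients in $L$. For $s\in Z$, we have $\Pi N(s)u_s=0$ and $\pi(s)>0$. Therefore $N(s)q_0(s)=\pi(s)N(s)u_s\in\ri\Rset$.

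Take $j\geq0$ with $D:=2j+\deg\delta>\deg(Nq_0)$. For $J>0$, let
\[
q:=q_0+J(1+s^2)^jQ\bar\nu,\qquad\psi:=Nq=Nq_0+J(1+s^2)^j\delta\,\bar\nu.
\]
On an open neighborhood $U\subset\real$ of $Z$, we have $Nq_0\in\ri\Rset$, so $\psi\in\ri\Rset$ there for every $J$. On $[0,\infty)\setminus U$, the ratio $\|Nq_0\|/((1+s^2)^j\delta)$ is bounded, so $\psi\in\ri\Rset$ there for large $J$. Fix such a $J$. By continuity, $\psi\in\ri\Rset$ on $[-\kappa,\infty)$ for some $\kappa>0$.

The coefficient of $s^D$ in $\psi$ is a positive multiple of $\bar\nu$. Hence $\sigma\mapsto\psi(\sigma-\kappa)/(1+\sigma)^D$ extends continuously to $[0,\infty]$, with values in $\ri\Rset$. Compactness gives \eqref{eq:margin}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
The implication $4\Rightarrow1$ is Thm.~\ref{thm:filter}, and $1\Rightarrow2$ follows from (P1)--(P3).

\textbf{Proof of $2\Rightarrow3$.} Suppose that $s_0$ and $\omega\neq0$ violate (Z1) or (Z2). Put $\xi^\top:=\omega^\top C(s_0I-A)^{-1}$. Then $\xi^\top B=0$ and $\frac d{dt}(e^{-s_0t}\xi^\top x)=-e^{-s_0t}\omega^\top y$. Every trajectory tending to zero therefore satisfies
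\begin{equation}\label{eq:moment}
\xi^\top x_0=\int_0^\infty e^{-s_0t}\omega^\top y(t)\,dt.
\end{equation}
The functional $\xi^\top$ does not vanish on $\ker C$. Otherwise $\xi^\top=\vartheta^\top C$ for some $\vartheta$, and
\[
\omega^\top G(s)=\xi^\top(s_0I-A)(sI-A)^{-1}B=(s_0-s)\vartheta^\top G(s).
\]
Right-invertibility would give $\omega=(s_0-s)\vartheta$ for all $s$, and so $\omega=0$.

Pick a real $\bar x\in\ker C$ with $\xi^\top\bar x\neq0$. In case (Z2), choose its sign so that $\xi^\top\bar x<0$. For $i\in\mathbb{N}$, the state $i\bar x$ lies in $\Int\Sset$. Let $y_i$ be the output that statement 2 provides for it. Then $\|y_i(t)\|/i\leq Me^{-\gamma t}\|\bar x\|$, and for each $t$ all cluster points of $y_i(t)/i$ lie in $\Rset$.

Divide \eqref{eq:moment} by $i$. In case (Z1), the integrand tends to zero, so $\xi^\top\bar x=0$ by dominated convergence. In case (Z2), its lower limit is nonnegative, so $\xi^\top\bar x\geq0$ by Fatou's lemma. Both contradict the choice of $\bar x$.

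For Remark~\ref{rem:strong}, note that \eqref{eq:moment} holds for all bounded trajectories when $\mathrm{Re}\,s_0>0$. There, $\Yset$ is the sum of a compact set and $\Rset$. So, over safe trajectories, the right-hand side of \eqref{eq:moment} is bounded in case (Z1), and bounded below in case (Z2). This excludes $x_0=i\bar x$ for large $i$.

\textbf{Proof of $3\Rightarrow4$.} We first obtain a cone-valued impulse response from Lemma~\ref{lem:positive}, by an argument of Post--Widder type. For an integer $\ell>D$, the impulse response of $Nq/(s+\kappa)^{\ell+1}$ is
\[
k_+(t)=e^{-\kappa t}\sum_{i=0}^D\psi_i\frac{t^{\ell-i}}{(\ell-i)!}=e^{-\kappa t}\frac{t^\ell}{\ell!}\sum_{i=0}^D\theta_{i,\ell}\,\psi_i\Big(\frac\ell t\Big)^i,\qquad\theta_{i,\ell}:=\frac{\ell!}{(\ell-i)!\,\ell^i}.
\]
We have $\theta_{i,\ell}\in(0,1]$ and $\theta_{i,\ell}\to1$ as $\ell\to\infty$. Fix $\ell$ with $\sum_i(1-\theta_{i,\ell})\|\psi_i\|\leq c_0$. Then \eqref{eq:margin}, with $\sigma=\ell/t$, gives
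\begin{equation}\label{eq:kplus}
k_+(t)+c_0\zeta(t)\ball_L\subseteq\Rset,\qquad\zeta(t):=e^{-\kappa t}\frac{t^\ell}{\ell!}\Big(1+\frac\ell t\Big)^D,\quad t>0.
\end{equation}

Next, we construct $F_0$. Factor $\delta=\delta_+\delta_-$ over the reals, with $\delta_-$ Hurwitz and all roots of $\delta_+$ in $\{\mathrm{Re}\,s\geq0\}$. As $\pi$ and $\delta_+$ are coprime, there are real polynomial matrices $V,T$ with
\[
\pi V-(s+\kappa)^{\ell+1}W=\delta_+T,\qquad\deg V<\deg\delta_+,
\]
where $V=0$ if $\delta_+$ is constant. Define the stable matrix
\[
F_0:=\frac a\pi\Big(X-\frac{QPT}{\delta_-\,(s+\kappa)^{\ell+1}}\Big).
\]
From $NX=\pi I-PW$ and $NQ=\delta I$, we get
\[
GF_0=I-\frac{PW}\pi-\frac{\delta_+PT}{\pi\,(s+\kappa)^{\ell+1}}=I-\frac{PV}{(s+\kappa)^{\ell+1}}.
\]
So $GF_0-I$ is strictly proper, and $k_0(t)$ has range in $L$. Since $\deg V<D$, expanding $V$ in powers of $s+\kappa$ as above gives $\|k_0(t)\|\leq c_1\zeta(t)$ for some $c_1>0$.

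Finally, put $F_1:=(c_1/c_0)\,a\,q/(s+\kappa)^{\ell+1}$, so that $k_1=(c_1/c_0)k_+$. By \eqref{eq:kplus},
\[
k_0(t)\mu+k_1(t)\|\mu\|\in\frac{c_1\|\mu\|}{c_0}\big(k_+(t)+c_0\zeta(t)\ball_L\big)\subseteq\Rset.
\]
This is \eqref{eq:kernel} for $t>0$, and it extends to $t=0$ by continuity.

If $G$ is minimum phase, the proof of Lemma~\ref{lem:bezout} works with $P$ replaced by $0$. Then $F_0=aX/\pi$ and $F_1=0$ give $k_0=0$ and $k_1=0$.
\end{proof}

\subsection{Proof of Prop.~\ref{prop:limit}}
\begin{proof}
\textbf{Statement 1.} Index the solutions by $i$, and let $\Lambda^i(t):=\int_0^t\lambda^i$. The functions $x^i-b\Lambda^i=x_0+\int_0^tf(x^i)$ are equi-Lipschitz, so the monotone functions $\Lambda^i$ are uniformly bounded. The Arzel\`a--Ascoli and Helly theorems give a pointwise convergent subsequence, along which $x_1^i$ converges uniformly. Dominated convergence yields the integral equation. We have $x_1^i\geq0$, and $\lambda^i>0$ only where $x_1^i=O(1/\alpha)$. Hence $x_1\geq0$, and $\Lambda$ is locally constant where $x_1>0$.

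If $x_2^i>0$ and $\lambda^i>0$, then $\dot x^i_2=-(\alpha_1+\alpha_2)x^i_2-\alpha_1\alpha_2x_1^i<0$. So $\max\{x_2^i,0\}-Mt$ is nonincreasing, where $M$ bounds $\|f\|$ on the compact set. This property passes to the limit. If $x_1(t)=0$ and $t\in(0,T)$, then $x_1\geq0$ forces $x_2(t^-)\leq0\leq x_2(t^+)$. The monotonicity gives $x_2(t^+)=0$.

\textbf{Statement 2.} Suppose that a subsequence stays in a compact set on $[0,T]$. The filter acts only where $h=O(1/\alpha)$, so these solutions are nominal up to times $\tau_i\to\tau$. As $r\geq3$, we have $\ddot h=\lie_f^2h\leq M$ along them, for some $M$. Thus $0\leq h(\tau_i+s)\leq h(\tau_i)+s\dot h(\tau_i)+Ms^2/2$ for $0<s<T-\tau$. Now $h(\tau_i)\to0$, while $\dot h(\tau_i)$ has a negative limit. This is a contradiction for small $s$.
\end{proof}

\subsection{Proofs of Thm.~\ref{thm:divergence} and Cor.~\ref{cor:generic}}
Let $M_A:=\sup_{t\geq0}\|e^{At}\|$. If $(x,\lambda)$ is $\epsilon$-pushing, so are its time shifts. So is $(x/S,\lambda/S)$ for $S>0$, with $d$ replaced by $d/S$. We first show that a late correction requires a large impulse.

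\begin{lemma}\label{lem:impulse}
Let $\kappa\in(0,1]$ and $\Delta:=M_A\epsilon/\kappa^2\leq\kappa$. Consider an $\epsilon$-pushing solution with $\|x(0)\|\leq1/\kappa$. Suppose that $H(t):=c^\top e^{At}x(0)+d$ satisfies, for some $\tau\geq\kappa$,
\[
H(t)\geq\kappa(\tau-t)\ \text{ on }[0,\tau],\qquad H(t)\leq-\kappa(t-\tau)\ \text{ on }[\tau,\tau+\kappa].
\]
Then $\lambda=0$ almost everywhere on $[0,\tau-\Delta]$, and $\int_{\tau-\Delta}^{\tau+\Delta}\lambda\geq c_\kappa\epsilon^{2-r}$. The constant $c_\kappa>0$ depends only on $\kappa,A,b,c$.
\end{lemma}
\begin{proof}
Let $[0,s]$ be the largest initial subinterval of $[0,\tau]$ on which $\lambda=0$ almost everywhere. If $s<\tau-\Delta$, then $h(x(s))=H(s)>\kappa\Delta=\epsilon M_A/\kappa\geq\epsilon\|x(s)\|$. By continuity, $\lambda$ would vanish beyond $s$. This proves the first claim.

There is $M_g$ with $|g(t)|\leq M_gt^{r-1}$ for all $t\geq0$. Hence
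\[
0\leq h(x(\tau+\Delta))\leq-\kappa\Delta+M_g(2\Delta)^{r-1}\int_{\tau-\Delta}^{\tau+\Delta}\lambda,
\]
which proves the second.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:divergence}]
\textbf{Statement 1.} Let $t_1$ be the first positive zero of $g$, and let $\beta:=-\dot g(t_1)/4>0$. Choose $\theta\in(0,t_1/5)$ such that
\[
\dot g\leq-2\beta\ \text{ on }[t_1-4\theta,t_1+4\theta],\qquad\|e^{As}b-b\|\leq\|b\|/4\ \text{ on }[0,\theta].
\]
Put $g_*:=\min_{[\theta,t_1-\theta]}g>0$ and $M_1:=1+M_A\|c\|(1+\|A\|)$. Choose $\eta\in(0,\|b\|/4]$ with $M_1\eta\leq\min\{g_*/2,\beta,\beta\theta\}$. For $m\geq d/\eta$, define
\[
\Omega(m):=\Big\{\int_{[0,\theta]}e^{As}b\,d\nu(s)+\zeta\ \Big|\ \nu\text{ a nonnegative measure of mass }m,\ \|\zeta\|\leq\eta m\Big\}.
\]
These are the states dominated by a recent impulse of size $m$. Their norms lie between $\|b\|m/2$ and $2\|b\|m$.

Fix $J\geq2M_A\|b\|/\eta$. We claim that, for all small $\epsilon$, uniformly in $m$ and in the solution,
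\begin{equation}\label{eq:claim}
x(t)\in\Omega(m)\ \Longrightarrow\ x(t')\in\Omega(m')\ \text{ for some }t'\in[t+\theta,\,t+t_1+3\theta]\text{ and }m'\geq Jm.
\end{equation}
Let $m_1:=\int_t^{t+\theta}\lambda$. There are two cases.

\emph{Case 1: $m_1\geq Jm$.} Here $\|e^{A\theta}x(t)\|\leq2M_A\|b\|m\leq\eta m_1$. So $x(t+\theta)\in\Omega(m_1)$.

\emph{Case 2: $m_1<Jm$.} Put $S:=m+m_1<(J+1)m$. Then
\[
x(t+\theta)=\int_{[0,2\theta]}e^{As}b\,d\nu_1(s)+e^{A\theta}\zeta,
\]
where $\nu_1\geq0$ has mass $S$, of which at least $m$ lies in $[\theta,2\theta]$. In particular, $\|x(t+\theta)\|\leq2M_A\|b\|S$. Restart at time $t+\theta$ and divide by $S$. The function $H$ of Lemma~\ref{lem:impulse} becomes
\[
H(\sigma)=\frac1S\Big(\int g(\sigma+s)\,d\nu_1(s)+E(\sigma)\Big),\qquad E(\sigma):=c^\top e^{A(\sigma+\theta)}\zeta+d.
\]
Since $d\leq\eta m$, we have $|E|,|\dot E|\leq M_1\eta m$. The choices of $\theta$ and $\eta$ give
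\[
H\geq\frac{g_*}{2(J+1)}\ \text{ on }[0,t_1-3\theta],\qquad\dot H\leq-\beta\ \text{ on }[t_1-3\theta,t_1+2\theta],\qquad H(t_1+\theta)\leq-\beta\theta.
\]
So $H$ has a zero $\tau\in(t_1-3\theta,t_1+\theta)$, and Lemma~\ref{lem:impulse} applies with
\[
\kappa:=\min\Big\{1,\ \theta,\ \beta,\ \frac{g_*}{2(J+1)(t_1+\theta)},\ \frac1{2M_A\|b\|}\Big\}.
\]
Let $\epsilon$ be so small that $2\Delta\leq\kappa$, and put $t':=t+\theta+\tau+\Delta$. Then $x(t')$ is the sum of two terms. One is the response to an impulse of mass $m'\geq c_\kappa\epsilon^{2-r}S$, delivered during $[t'-2\Delta,t']$. The other has norm at most $2M_A^2\|b\|S$. Since $r\geq3$, for small $\epsilon$ this norm is at most $\eta m'$, and $m'\geq Jm$. This proves \eqref{eq:claim}.

A transversal $x_0$ satisfies the hypotheses of Lemma~\ref{lem:impulse} for some $\kappa>0$. As in Case 2, for small $\epsilon$ we get $x(\tau+\Delta)\in\Omega(m)$ for some $m\geq d/\eta$. Iterating \eqref{eq:claim} gives
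\[
\limsup_{t\to\infty}\frac{\log\|x(t)\|}{t}\geq\frac{\log J}{t_1+3\theta}.
\]
As $J$ can be fixed arbitrarily large, the statement follows.

\textbf{Statement 2.} Write $\phi(s)/\phi(0)=1+\sum_{j=1}^r\sigma_js^j$. Then $0<\sigma_j=O(1/\alpha)$ and $\sigma_r\leq\sigma_{r-1}/\alpha$. On some interval $[0,\theta]$, we have $g^{(j)}\geq0$ for $j<r$ and $g^{(r-1)}\geq\frac12$. On $[\theta,\infty)$, the hypothesis gives $|g^{(j)}|\leq Mg$ for $j\leq r$, with some $M$. Thus $\phi(\frac d{dt})g\geq0$ on $[0,\infty)$ for large $\alpha$. Consequently,
\[
c^\top\phi(A)x(t)=c^\top\phi(A)e^{At}x_0+\big(\phi(\tfrac d{dt})g*\lambda\big)(t)\geq c^\top\phi(A)e^{At}x_0.
\]
By \eqref{eq:standard}, $0\leq\lambda(t)\leq|c^\top\phi(A)e^{At}x_0|$. As $A$ is Hurwitz, global exponential stability follows.
\end{proof}

\begin{lemma}\label{lem:sard}
Let $N\neq0$ be a real polynomial of degree less than $n$. For almost every $a(s)=s^n+\sum_{i<n}a_is^i$, the impulse response $g$ of $N/a$ has only simple zeros in $(0,\infty)$.
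\end{lemma}
\begin{proof}
Let $g_{j,k}(t,a)$ be the sum of the residues of $s^jN(s)e^{st}/a(s)^k$. It is entire in $(t,a)$, and
\[
g=g_{0,1},\qquad\partial_tg_{j,k}=g_{j+1,k},\qquad\partial_{a_i}g_{j,k}=-k\,g_{j+i,k+1}.
\]
Up to nonzero factors, the derivatives of $g$ of order $k-1$ in $a$ are exactly the $g_{j,k}$ with $0\leq j\leq(n-1)(k-1)$. For $t>0$, the function $g(t,\cdot)$ is not identically zero, as one sees from $a=(s-s_0)^n$ with $s_0$ large.

Let $g=\partial_tg=0$ at $(t,a)$, with $t>0$. Let $k\geq1$ be the least order of an $a$-derivative that is nonzero there. Then some $g_{j,k}$, with $j\leq(n-1)(k-1)$, vanishes at $(t,a)$ and has nonzero $a$-gradient. Its $t$-derivative $g_{j+1,k}$ also vanishes there. This is immediate if $k=1$ or $j<(n-1)(k-1)$. In the remaining case, $j+1-n=(n-1)(k-2)$, and
\[
g_{j+1,k}=g_{j+1-n,k-1}-\sum_{i<n}a_i\,g_{j+1-n+i,k}=0.
\]
So $(t,a)$ is a critical point of the projection of the hypersurface $\{g_{j,k}=0,\ \nabla_ag_{j,k}\neq0\}$ onto the $a$-space. There are countably many pairs $(j,k)$, so Sard's theorem completes the proof.
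\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:generic}]
The Laplace transform of $g$ is $N/a$, where $N$ does not depend on $K$, and $K\mapsto a$ is an affine bijection onto the monic polynomials of degree $n$. For almost every $K$, the roots of $a$ are simple and are not roots of $N$, and only conjugate roots share a real part. By Lemma~\ref{lem:sard}, we may also assume that all positive zeros of $g$ are simple.

If $g\geq0$, it follows that $g>0$ on $(0,\infty)$. The rightmost root of $a$ is then real, with positive residue, since otherwise $g$ would take negative values. So statement 2 of Thm.~\ref{thm:divergence} applies.

If $g$ takes a negative value, statement 1 applies. The vectors $c$ and $A^\top c$ are linearly independent, because $c^\top A^{r-2}b=0\neq c^\top A^{r-1}b$. Hence transversal states exist, and $\Sigma:=\{x\mid h(x)=0,\ c^\top Ax=0\}$ has dimension $n-2$. A state with $h>0$ whose nominal trajectory violates the constraint is either transversal or lies in $\bigcup_{t\geq0}e^{-At}\Sigma$. The latter set has measure zero.
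\end{proof}

\end{document}
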